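\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\wH}{\widetilde{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\Comment}{\medskip\noindent{\bf Comment:} }

\title[A vanishing theorem for equivariant homology]{A vanishing theorem for equivariant homology with constant coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an arbitrary finite group, we study the ring formed by the equivariant homology groups of representation spheres with constant mod $p$ coefficients. We prove that its local cohomology vanishes outside the strictly negative cone. This yields bounds on the generators and relations of the ring which depend only on the sectional $p$-rank of the group. We also give a closed formula for the Betti numbers of all representation spheres, finite or infinite, in terms of the cohomology of subquotients, and evaluate it for the split extraspecial $2$-groups.
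\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$, Bredon homology with constant coefficients \cite{Bredon} is represented by an equivariant Eilenberg-MacLane spectrum \cite{LMM}, so it can be graded by representations. Among its most basic values are the homology groups of the representation spheres $S^V$. They enter into the slice spectral sequence of \cite{HHR}, and they form a ring from which both the cohomology of $G$ and the coefficients of the geometric fixed points are obtained by localization.

Explicit calculations have mostly concerned groups of small rank and elementary abelian groups. For the latter, see Holler and I.~Kriz \cite{HK}, S.~Kriz \cite{KrizPlane}, and Hausmann and Schwede \cite{HS}, who found a presentation of the ring for $G=(\Z/2)^n$. In \cite{Kriz}, S.~Kriz determined the geometric fixed points for every finite group, and raised the problem of calculating the homology of $S^{\infty\gamma}$ for a general representation $\gamma$. For the faithful irreducible representation of a split extraspecial $2$-group, she reduced this problem to group homology with coefficients in certain modules $\mathscr{H}_n$, which was left uncalculated.

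The ring also appears in the tensor triangular geometry of permutation modules \cite{BG,Miller}. Miller \cite{Miller} conjectured that it is Noetherian for $p$-groups, and G\'omez and Miller \cite{GM} recently proved finite generation for all finite groups. This is the analogue of the Evens-Venkov theorem in group cohomology, and like that theorem, it does not say where the generators are. In group cohomology, that question was answered by Symonds' proof \cite{Symonds} of Benson's regularity conjecture \cite{Benson}, which is a vanishing statement for local cohomology. Our main result is a vanishing theorem which plays the same role for equivariant homology.

Fix a prime $p$ and put $\F=\Z/p$. Let $\K=\mathbb{R}$ if $p=2$ and $\K=\mathbb{C}$ if $p>2$. A {\em representation} will be a finite-dimensional representation over $\K$ with an invariant inner product, and $\dim V$ will be its real dimension. A {\em $G$-space} will be a finite based $G$-CW complex, unless we say otherwise. We write $\wH^G_*$ for reduced equivariant homology with constant coefficients $\underline{\Z/p}$. Given representations $V_1,\dots,V_r$ and a $G$-space $X$, put
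$$M(X)=\bigoplus_{m\in\N^r}\wH^G_*(S^{m_1V_1\oplus\dots\oplus m_rV_r}\wedge X),\qquad R=M(S^0).$$
Then $R$ is a graded-commutative ring and $M(X)$ is an $R$-module. We call $m$ the {\em multiweight} and $m_1+\dots+m_r$ the {\em weight}, keeping the word {\em degree} for the homological grading. Let $\fm\subset R$ be the ideal of elements of positive weight. The local cohomology modules $H^i_\fm M(X)$ are graded by multiweights in $\Z^r$.

\begin{theorem}\label{vanishing}
For every finite group $G$, all representations $V_1,\dots,V_r$, every $G$-space $X$ and every $i\geq 0$, we have
$$(H^i_\fm M(X))_m=0$$
unless all of $m_1,\dots,m_r$ are negative.
\end{theorem}

For $r=1$, this says that $\wH^G_*(S^{mV}\wedge X)$ is the space of sections of the $m$th twist of a coherent sheaf on a projective scheme, and that this twist has no higher cohomology, for {\em every} $m\geq 0$. Finite generation gives this only for large $m$. When $G=(\Z/2)^n$ and the $V_i$ are the non-trivial characters, the presentation of \cite{HS} exhibits $R$ as the coordinate ring of the closure of a linear space in a product of lines \cite{AB}, and for such varieties, vanishing theorems are known from \cite{Brion}.

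It is essential that $X$ be a space. Let $G=\Z/2$, let $V_1=\alpha$ be the sign representation, and take for $X$ the spectrum $S^{-2\alpha}$. The parts of $M(X)$ of weights $0$ and $1$ are $\wH^*(S^{2\alpha}/G)=\F$ and $\wH^*(S^\alpha/G)=0$. Since $R$ is generated in weight $1$, we get $(H^0_\fm M(X))_0\neq 0$.

Recall that the {\em sectional $p$-rank} of $G$ is the largest rank of an elementary abelian $p$-group which is a quotient of a subgroup of $G$.

\begin{theorem}\label{generators}
Suppose that $G$ has sectional $p$-rank $s\geq 1$.

(a) The algebra $R$ has a finite presentation with generators of weight at most $s$ and relations of weight at most $2s$.

(b) For every $G$-space $X$, the $R$-module $M(X)$ is generated in weights at most $s$.

(c) For every representation $\gamma$, the algebra $\wH^G_*(S^{\infty\gamma})$ has a finite presentation with generators of degree at most $s\dim\gamma$ and relations of degree at most $2s\dim\gamma$.
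\end{theorem}

Taking for $V_i$ the irreducible representations, we see that the entire ring is determined by the spheres of sums of at most $2s$ irreducibles, hence by a finite calculation. The bound $s$ in (a) is within $1$ of the best possible: for every $s\geq 3$, we give an example which requires a generator of weight $s-1$.

The same methods determine the additive structure. For a finite group $K$, let $\Pi_K(t)=\sum_i\dim_\F H^i(K;\F)\,t^i$, which is a rational function. An {\em elementary chain} is a chain of $p$-subgroups
$$\sigma=(P_0<P_1<\dots<P_j),\qquad j\geq 0,$$
of $G$ such that $P_0$ is normal in $P_j$ and $P_j/P_0$ is elementary abelian. Put
$$\ell(\sigma)=j,\qquad V^\sigma=V^{P_j},\qquad W(\sigma)=\Big(\bigcap_i N_G(P_i)\Big)/P_0 .$$

\begin{theorem}\label{formula}
For every finite group $G$ and all representations $V$ and $\gamma$, we have identities of rational functions
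\begin{equation}\label{finiteformula}
\sum_i\dim_\F\wH^G_i(S^V)\,t^i=\sum_{(\sigma)}(-1)^{\ell(\sigma)}\,t^{\dim V^\sigma}\,\Pi_{W(\sigma)}(1/t),
\end{equation}
\begin{equation}\label{infiniteformula}
\sum_i\dim_\F\wH^G_i(S^{\infty\gamma})\,t^i=\sum_{(\sigma),\;\gamma^\sigma=0}(-1)^{\ell(\sigma)}\,\Pi_{W(\sigma)}(1/t),
\end{equation}
where $(\sigma)$ ranges over the conjugacy classes of elementary chains.
\end{theorem}

Group cohomology cannot be avoided in such a formula. Indeed, for faithful $V$ and $i<m$, the coefficient of $t^{m\dim V-i}$ in the series of $S^{mV}$ is $\dim_\F H^i(G;\F)$.

Finally, let $p=2$. Let $G_n$ be the central product of $n$ copies of $D_8$ (with $G_0=\Z/2$), and let $\gamma$ be its faithful irreducible real representation. For $n\geq 1$, the poset of non-trivial subgroups of $G_n$ not containing the center has reduced mod $2$ homology only in degree $n-1$ (\cite{Kriz}, Section 4). This homology is the module $\mathscr{H}_n$. Put
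$$\Pi_n(t)=\frac{\prod_{i=0}^{n-1}(1-t^{2^i+1})}{(1-t)^{2n}(1-t^{2^n})},\qquad
\phi_k(t)=\prod_{i=0}^{k-1}\frac{1+(2^i-1)t}{1-t},$$
$$v_{n,k}=\prod_{i=0}^{k-1}\frac{(2^{n-i}-1)(2^{n-i-1}+1)}{2^{i+1}-1}.$$

\begin{theorem}\label{extraspecial}
Let $n\geq 1$ and $0\leq m\leq\infty$, and read $t^\infty$ as $0$.

(a) The Poincar\'e series of $\wH^{G_n}_*(S^{m\gamma})$ is
$$1+\sum_{k=0}^n(-1)^{n-k}\,v_{n,k}\,t^{n-k+1}\,(1-t^{2^{n-k}m})\,\phi_k(t)\,\Pi_{n-k}(t).$$

(b) The Poincar\'e series of $H_*(G_n;\mathscr{H}_n)$ is
$$\sum_{k=0}^n(-1)^{n-k}\,2^{k(k-1)/2}\,v_{n,k}\,\frac{\Pi_{n-k}(t)}{(1-t)^k}.$$
\end{theorem}

Our starting point is the collapse theorem of \cite{Kriz}, which splits the homology of a space into contributions of isotropy strata. We observe that each contribution is a retract of a hypercohomology group, naturally for maps of spaces, though not for stable maps. This makes available Quillen's descent along flag manifolds \cite{QuillenSpectrum}, over which a representation becomes a sum of characters. The splitting is special to mod $p$ coefficients, and we do not treat $\underline{\Z}$.

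Here is the plan of the paper. Section \ref{splittingsection} contains the splitting and the descent lemma. Theorems \ref{vanishing} and \ref{generators} are proved in Section \ref{vanishingsection}, Theorem \ref{formula} in Section \ref{seriessection}, and Theorem \ref{extraspecial} in Section \ref{examplesection}.

\section{Splitting and Descent}\label{splittingsection}

Let $\mathscr{K}(G)$ be the homotopy category of bounded complexes of finitely generated permutation $\F G$-modules. The reduced cellular chain complex $C(X)$ of a $G$-space, with coefficients in $\F$, is an object of $\mathscr{K}(G)$. It is functorial in $G$-maps, and
$$C(X\wedge Y)=C(X)\otimes C(Y),\qquad \wH^G_*(X)=H_*(C(X)^G).$$
We give compact smooth $G$-manifolds the cell structures coming from equivariant triangulations \cite{Illman}.

For a $p$-subgroup $P$, put $W(P)=N_G(P)/P$. The {\em Brauer quotient} \cite{Broue} of a module $L$ is the $W(P)$-module
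$$L(P)=L^P\Big/\sum_{Q<P}\tr_Q^P L^Q.$$
If $L$ has a permutation basis $B$, then $L(P)$ has the basis $B^P$, and the map $L^P\to L(P)$ discards the basis elements not fixed by $P$. On permutation modules, this functor commutes with tensor products and duals, and $C(X)(P)=C(X^P)$. We will use the following theorem (\cite{Bouc}; see also the conservativity theorem of \cite{BG}):
\begin{equation}\label{conservative}
\parbox{0.8\textwidth}{\em A complex $D\in\mathscr{K}(G)$ is contractible if $D(P)$ is acyclic for every $p$-subgroup $P$, including $P=1$.}
\end{equation}

For $D\in\mathscr{K}(G)$, define
$$\Fr^G_*(D)=H_*(\tr_1^G D),\qquad h^G_*(D)=H^{-*}(G;D).$$
Here $\tr_1^GD\subseteq D^G$ is the image of the transfer, and the second group is hypercohomology. Both are homological functors on $\mathscr{K}(G)$, and the second one takes quasi-isomorphisms to isomorphisms. For a space $X$, we write $\Fr^G_*(X)$ and $h^G_*(X)$ for their values on $C(X)$.

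Let $Q_1,\dots,Q_l$ represent the conjugacy classes of $p$-subgroups of $G$, listed so that their orders do not decrease. Define additive functors
$$T_jL=\sum_{i\leq j}\tr_{Q_i}^G L^{Q_i},\qquad 0=T_0L\subseteq T_1L\subseteq\dots\subseteq T_lL=L^G.$$
For $p$-groups, the splitting in the next statement is Theorem 7 of \cite{Kriz}, and we follow its proof.

\begin{proposition}\label{splitting}
For permutation modules $L$, there are natural isomorphisms
$$T_jL/T_{j-1}L\cong\tr_1^{W(Q_j)}L(Q_j).$$
For a $G$-space $X$, the filtration $T_jC(X)$ of the chain complex $C(X)^G$ splits. In particular,
\begin{equation}\label{directsum}
\wH^G_*(X)\cong\bigoplus_{j=1}^l\Fr_*^{W(Q_j)}(X^{Q_j}).
\end{equation}
\end{proposition}

\begin{proof}
Let $B$ be a permutation basis of $L$. The orbit sums form a basis of $L^G$. Say that the orbit of $b\in B$ has type $j$ if the Sylow $p$-subgroups of the stabilizer $G_b$ are conjugate to $Q_j$. For a $p$-subgroup $Q$, the transfer to $G$ of the sum of the $Q$-orbit of $b$ is $[G_b:Q_b]$ times the sum of the $G$-orbit. Therefore, $T_jL$ is spanned by the sums of the orbits of type at most $j$.

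Put $Q=Q_j$. An orbit of type less than $j$ has no $Q$-fixed points. If $O$ is an orbit of type $j$, then $O^Q$ is a single $W(Q)$-orbit, by Sylow's theorem. For $b\in B^Q$, the group $Q$ is a Sylow subgroup of $G_b$ if and only if $N_{G_b}(Q)/Q$ has order prime to $p$. Hence $O\mapsto O^Q$ is a bijection from the orbits of type $j$ to the $W(Q)$-orbits in $B^Q$ with stabilizers of order prime to $p$. The sums of the latter are a basis of $\tr_1^{W(Q)}L(Q)$. Thus the natural map $L^G\to L(Q)$ induces the required isomorphism.

The boundary of a cell $b$ of $X$ is a combination $\sum n_cc$ of cells $c$ with $G_c\supseteq G_b$. So the boundary of the orbit sum of $b$ is
$$\sum_c n_c\,[G_c:G_b]\,\tr_{G_c}^G c.$$
The index vanishes in $\F$ unless $b$ and $c$ have the same type. Consequently, the orbit sums of each type span a subcomplex of $C(X)^G$.
\end{proof}

Let $X_{\mathrm{sg}}\subseteq X$ consist of the base point and the points whose isotropy groups have order divisible by $p$. Consider the natural transformation of functors on $\mathscr{K}(G)$
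$$\iota:\Fr^G_*(D)\to H_*(D^G)\to h^G_*(D).$$

\begin{lemma}\label{retract}
For a $G$-space $X$, the composite
$$\Fr^G_*(X)\xrightarrow{\;\iota\;}h^G_*(X)\to h^G_*(X/X_{\mathrm{sg}})$$
is an isomorphism. Thus $\Fr^G_*(X)$ is a retract of $h^G_*(X)$, naturally with respect to maps of $G$-spaces.
\end{lemma}

\begin{proof}
The map $\tr_1^GC(X)\to\tr_1^GC(X/X_{\mathrm{sg}})$ is an isomorphism, by the description of the bases just given. The complex $C(X/X_{\mathrm{sg}})$ is bounded and consists of projective modules $L$. For these, $\tr_1^GL=L^G$ and $H^{>0}(G;L)=0$. So $\iota$ is an isomorphism for $X/X_{\mathrm{sg}}$. The last assertion holds because a $G$-map $X\to Y$ sends $X_{\mathrm{sg}}$ into $Y_{\mathrm{sg}}$.
\end{proof}

Now let $V$ be a representation of dimension $n$ over $\K$. Let $\mu_p\subset\K$ be the group of $p$th roots of unity, let $A=\mu_p^n$, and let $\Lambda=\lambda_1\oplus\dots\oplus\lambda_n$ be the standard representation of $A$ on $\K^n$. Denote by $\Omega$ the manifold of $\K$-linear isometries $\Lambda\to V$, that is, of orthonormal frames of $V$. The group $G\times A$ acts on it by $(g,\alpha)f=gf\alpha^{-1}$, and $A$ acts freely. Put
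$$F(V)=\Omega/A.$$
Call a finite unbased $G$-CW complex $F$ {\em split} if the augmentation $C(F_+)\to\F$ has a section in the derived category of $\F G$-modules. A product of split complexes is split, and so is the target of a $G$-map from a split complex. For $h^G_*$, the following lemma is a form of the descent argument in \cite{QuillenSpectrum}.

\begin{lemma}\label{descent}
(a) The complex $F(V)$ is split.

(b) If $F$ is split and $X$ is a $G$-space, then the alternating sums of the projections give an exact sequence
$$\dots\to h^G_*(X\wedge F^2_+)\to h^G_*(X\wedge F_+)\to h^G_*(X)\to 0.$$
The same holds with $\Fr^G_*$ in place of $h^G_*$.
\end{lemma}

\begin{proof}
The space $F=F(V)$ is a closed connected manifold, say of dimension $d$, with a $G$-invariant $\F$-orientation. Choosing the vectors of a frame one at a time exhibits $F$ as an iterated bundle with fibers $S(\K^i)/\mu_p$. The cohomology of such a fiber is a quotient of $H^*(B\mu_p;\F)$. By the Leray-Hirsch theorem, the map $F\to BA$ classifying $\Omega\to F$ is therefore onto in mod $p$ cohomology. Since $\Omega\to F$ is $G$-equivariant, this map extends over $EG\times_GF$. So the generator of $H^d(F;\F)$ lifts to $H^d(G;C^*(F))$. Cap product with the invariant fundamental cycle identifies $C^{d-*}(F)$ with $C_*(F)$ in the derived category. We obtain a class $z\in H^0(G;C(F_+))$ which restricts to the class of a point in $H_0(F;\F)$. This class is the required section, proving (a).

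In (b), inserting the section as the first factor $C(F_+)$ is a contracting homotopy of the sequence for $h^G_*$. The projections are maps of spaces, so the sequence for $\Fr^G_*$ is a retract of that sequence, by Lemma \ref{retract}.
\end{proof}

\section{The Vanishing Theorem}\label{vanishingsection}

We first consider a single representation $V$, and write $C=C(S^V)$. A {\em parameter family} for $V$ is a sequence $\theta_1,\dots,\theta_N$ of homogeneous cycles in $C^G$, of even degrees if $p>2$, with the following property: for every $p$-subgroup $P$, the image of some $\theta_i$ in $C(P)$ represents a generator of $\wH_*(S^{V^P};\F)$. We also regard $\theta_i$ as a chain map from a shift of $\F$ to $C$.

A parameter family remains one when pulled back along a surjection onto $G$. Its image in $C(P)$ is a parameter family for the $W(P)$-representation $V^P$. Both facts are clear from the description of Brauer quotients in terms of bases.

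The cycles constructed in the next lemma are a version of Miller's forerunners \cite{Miller}.

\begin{lemma}\label{parameters}
(a) Every representation has a parameter family.

(b) For a parameter family, $\cone(\theta_1)\otimes\dots\otimes\cone(\theta_N)$ is contractible.

(c) Every permutation of the factors of $C^{\otimes m}$ is the identity in $\mathscr{K}(G)$.
\end{lemma}

\begin{proof}
For each $d$, consider the distinct subspaces $U\subseteq V$ of dimension $d$ which are fixed subspaces of $p$-subgroups. If there are any, take the sum of the fundamental cycles of the spheres $S^U$, using the complex orientations when $p>2$. This sum is $G$-invariant. If $\dim V^P=d$ and $U\neq V^P$, then $S^U$ has no $d$-cell fixed by $P$. Hence the image of the sum in $C(P)$ is the fundamental cycle of $S^{V^P}$. This proves (a).

Each Brauer quotient of the complex in (b) has an acyclic tensor factor, so (b) follows from \eqref{conservative}.

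For (c), put $D=C^{\otimes m}$. Each $D(P)$ has one-dimensional homology, so the unit $\F\to D^\vee\otimes D$ is an equivalence by \eqref{conservative}. Thus every endomorphism of $D$ in $\mathscr{K}(G)$ is a scalar, which can be read off on $H_*(D)$. For a permutation this scalar is $1$, since either $p=2$ or $\dim V$ is even.
\end{proof}

Fix a parameter family. Let $S=\F[x_1,\dots,x_N]$, with all variables of weight $1$, and let $\fn=(x_1,\dots,x_N)$. For an additive functor $T$ from finitely generated permutation modules to finite-dimensional vector spaces, put
$$M_T(D)=\bigoplus_{m\geq 0}H_*(T(C^{\otimes m}\otimes D)),\qquad D\in\mathscr{K}(G).$$
Let $x_i$ act by $\theta_i\otimes\mathrm{id}$. These operators commute by Lemma \ref{parameters}(c), so $M_T$ is a homological functor with values in graded $S$-modules. From now on, we suppress shifts of the homological degree.

For a graded module $L$, write $L\langle j\rangle=\bigoplus_{m\geq 0}L_{m+j}$, with $L_{m+j}$ placed in weight $m$. Then
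\begin{equation}\label{shift}
M_T(C^{\otimes j}\otimes D)=M_T(D)\langle j\rangle .
\end{equation}
The following is the finite generation criterion of G\'omez and Miller \cite{GM}, in the form we need.

\begin{lemma}\label{finite}
The $S$-module $M_T(D)$ is finitely generated.
\end{lemma}

\begin{proof}
Put $D_0=D$ and $D_i=\cone(\theta_i)\otimes D_{i-1}$. By Lemma \ref{parameters}(b), we have $M_T(D_N)=0$. By Lemma \ref{parameters}(c) and \eqref{shift}, there are exact sequences
$$M_T(D_{i-1})\xrightarrow{\;x_i\;}M_T(D_{i-1})\langle 1\rangle\to M_T(D_i).$$
Suppose that $M_T(D_i)$ is finitely generated. Since $S$ is Noetherian and the weight $0$ part of $M_T(D_{i-1})$ is finite-dimensional, the quotient $M_T(D_{i-1})/x_iM_T(D_{i-1})$ is finitely generated. By the graded Nakayama lemma, so is $M_T(D_{i-1})$. We conclude by descending induction on $i$.
\end{proof}

Call a graded $S$-module $L$ {\em negative} if $(H^i_\fn L)_m=0$ for all $i$ and all $m\geq 0$. We need three properties of this notion.
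\begin{enumerate}
\item[(N1)] If two terms of a short exact sequence are negative, so is the third.
\item[(N2)] If $\dots\to L_1\to L_0\to L\to 0$ is an exact sequence of graded modules and all the modules $L_q$ are negative, so is $L$.
\item[(N3)] If $L$ is finitely generated, then $L\langle j\rangle$ is negative for all large $j$.
\end{enumerate}
The first follows from the long exact sequence. For the second, let $Z_q$ be the image of $L_q\to L_{q-1}$. In weights $m\geq 0$, we have $H^i_\fn L\cong H^{i+q}_\fn Z_q$, which vanishes for $q>N$. For the third, $H^*_\fn L$ vanishes in large weights by Serre's theorem, and removing the part of $L$ of weight less than $j$ does not change the local cohomology in weights at least $j$.

\begin{proposition}\label{freevanishing}
For every finite group $G$, representation $V$, parameter family for $V$, and $G$-space $X$, the $S$-module
$$\mathscr{M}^G(X)=\bigoplus_{m\geq 0}\Fr^G_*(S^{mV}\wedge X)$$
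is negative.
\end{proposition}

\begin{proof}
{\em Step 1. If $\lambda$ is a representation of dimension $1$ over $\K$, and the modules $\mathscr{M}^G(S^\lambda\wedge X)$ and $\mathscr{M}^G(S^{2\lambda}\wedge X)$ are negative, then so is $\mathscr{M}^G(X)$.}

Let $a\in C_0(S^\lambda)$ be the origin and let $u$ be the fundamental cycle of $S^\lambda$. A fixed subspace of $\lambda$ is either $0$ or $\lambda$, so $(a,u)$ is a parameter family for $\lambda$. The contractible complex $\cone(a)\otimes\cone(u)$ is the total complex of
$$\F\xrightarrow{\;(a,u)\;}C(S^\lambda)\oplus C(S^\lambda)\to C(S^\lambda)\otimes C(S^\lambda)$$
(with the appropriate shifts). So these two maps are part of an exact triangle in $\mathscr{K}(G)$. Tensoring it with $C(X)$ gives a long exact sequence of $S$-modules.

For every $G$-space $Y$, the map $u:\Fr^G_*(Y)\to\Fr^G_*(S^\lambda\wedge Y)$ is injective. Indeed, $\iota$ commutes with $u$, the map $\iota$ is injective for $Y$ by Lemma \ref{retract}, and $u$ is bijective on $h^G_*$ because it is a quasi-isomorphism. Applying this to $Y=S^{mV}\wedge X$, we see that the long exact sequence breaks up as
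$$0\to\mathscr{M}^G(X)\to\mathscr{M}^G(S^\lambda\wedge X)^{\oplus 2}\to\mathscr{M}^G(S^{2\lambda}\wedge X)\to 0.$$
Now use (N1).

\medskip

{\em Step 2. For $F=F(V)$ and every $G$-space $X$, the module $\mathscr{M}^G(X\wedge F_+)$ is negative.}

Let $\Gamma=G\times A$, and pull back $V$, its parameter family and $X$ to $\Gamma$. For $e\in\N^n$, consider the $\Gamma$-space
$$Y_e=S^{e_1\lambda_1\oplus\dots\oplus e_n\lambda_n}\wedge X\wedge\Omega_+.$$
The map $(v,f)\mapsto(f(v),f)$ is a $\Gamma$-homeomorphism $S^\Lambda\wedge\Omega_+\cong S^V\wedge\Omega_+$. Hence
$$Y_{e+(j,\dots,j)}\cong S^{jV}\wedge Y_e.$$
Apply Lemma \ref{finite}, \eqref{shift} and (N3) to the finitely many spaces $Y_e$ with $e\in\{0,1\}^n$. We find a $j$ such that $\mathscr{M}^\Gamma(Y_e)$ is negative for all $e\in\{j,j+1\}^n$.

Step 1, for the group $\Gamma$ and the representation $\lambda_1$, allows us to lower the first coordinate repeatedly. Thus $\mathscr{M}^\Gamma(Y_e)$ is negative for all $e\in\{0\}\times\{j,j+1\}^{n-1}$. Treating $\lambda_2,\dots,\lambda_n$ in turn, we conclude that $\mathscr{M}^\Gamma(Y_0)$ is negative.

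Since $A$ acts freely on $\Omega$, we have $\tr_1^AC(\Omega_+)\cong C(F_+)$. Therefore
$$\tr_1^\Gamma(D\otimes C(\Omega_+))\cong\tr_1^G(D\otimes C(F_+)),$$
naturally in complexes $D$ of $\F G$-modules. So $\mathscr{M}^\Gamma(Y_0)\cong\mathscr{M}^G(X\wedge F_+)$ as $S$-modules.

\medskip

{\em Step 3.} The projections induce a complex of $S$-modules
$$\dots\to\mathscr{M}^G(X\wedge F^2_+)\to\mathscr{M}^G(X\wedge F_+)\to\mathscr{M}^G(X)\to 0.$$
It is exact in each weight $m$, by Lemma \ref{descent} applied to the space $S^{mV}\wedge X$. (The contracting homotopy need not be $S$-linear, but only exactness matters.) The proposition follows from Step 2 and (N2).
\end{proof}

We recall the basic property of Castelnuovo-Mumford regularity \cite{EG}. Let $L$ be a finitely generated graded module over a polynomial ring on variables of weight $1$, which generate the ideal $\fn$.
\begin{equation}\label{regularity}
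\parbox{0.8\textwidth}{\em If $H^i_\fn L$ vanishes in weights greater than $c-i$ for all $i$, then $L$ has a presentation with generators of weight at most $c$ and relations of weight at most $c+1$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{vanishing}]
First let $r=1$, and choose a parameter family for $V=V_1$. By Proposition \ref{splitting}, applied to the spaces $S^{mV}\wedge X$, the modules $M_{T_j}(C(X))$ form a filtration of $M(X)$ by $S$-submodules. The isomorphisms of that proposition are natural for all maps of permutation modules. So the $j$th quotient is the $S$-module $\mathscr{M}^{W(Q_j)}(X^{Q_j})$, formed using the representation $V^{Q_j}$ and the image of the parameter family. By Proposition \ref{freevanishing} and (N1), the module $M(X)$ is negative. By Lemma \ref{finite} and \eqref{regularity}, it is generated in weights less than $N$.

For general $r$, choose a parameter family of length $N_i$ for each $V_i$, and let $S_i$ be the corresponding polynomial ring. Now put $S=S_1\otimes\dots\otimes S_r$, and let $\fn$ be the ideal generated by all the variables. By Lemma \ref{parameters}(c), the classes of the parameters are central in $R$, so $R$ is an $S$-algebra.

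As an $S_i$-module, $M(X)$ is a direct sum of modules of the kind just considered, one for each choice of the $m_j$ with $j\neq i$. It follows that $M(X)$ is generated over $S$ by its parts with $m_i<N_i$ for all $i$, so it is finitely generated. In particular, $R/\fn R$ is finite-dimensional, and hence $H^*_\fm M(X)=H^*_\fn M(X)$.

The latter is computed by the complex obtained from $M(X)$ by tensoring with the extended \v{C}ech complexes of $S_1,\dots,S_r$, in any order. Tensor with that of $S_i$ first. By the case $r=1$, the part with any fixed $m_i\geq 0$ is then acyclic. The remaining \v{C}ech complexes are bounded, consist of flat modules, and do not change $m_i$. So this part stays acyclic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generators}]
We first bound the Krull dimension of $M(X)$. For a representation $V$ and a $p$-subgroup $P$, Lemma \ref{retract} gives an injection
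$$\Fr_i^{W(P)}(S^{V^P}\wedge X^P)\to H^{\dim V^P-i}(W(P);C(X^P)),$$
whose source vanishes for $i<0$. The hypercohomology of $C(X^P)$ is a finitely generated module over $H^*(W(P);\F)$ \cite{Evens}. The Krull dimension of this ring is the $p$-rank of $W(P)$ \cite{QuillenSpectrum}, which is at most $s$. By \eqref{directsum}, the total dimension of $\wH^G_*(S^V\wedge X)$ is therefore $O((1+\dim V)^s)$. So the part of $M(X)$ of weight at most $w$ has dimension $O(w^{r+s})$, and $M(X)$ has Krull dimension at most $r+s$ over $S$.

Thus $H^i_\fn M(X)$ vanishes for $i>r+s$. By Theorem \ref{vanishing}, it also vanishes in weights greater than $-r$. Hence \eqref{regularity} applies with $c=s$, which proves (b).

For (a), choose homogeneous $S$-module generators $y_1=1,y_2,\dots,y_q$ of $R$ of weight at most $s$, with module relations of weight at most $s+1$. The algebra $R$ is generated by the $y_i$ and the variables of $S$. A complete set of relations consists of $y_1=1$, the module relations, the relations making the variables central, and the expressions for the products $y_iy_j$ as $S$-linear combinations of the generators. All of these have weight at most $2s$.

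For (c), take $r=1$ and $V_1=\gamma$. Then $\wH^G_*(S^{\infty\gamma})=R/(a-1)$, where $a$ is the class of the origin in $S^\gamma$, which has weight $1$ and degree $0$. A non-zero homogeneous element of $R$ of weight $w$ has degree at most $w\dim\gamma$, so (c) follows from (a).
\end{proof}

\Comment
Here is the example promised in the Introduction. Let $p>n\geq 3$, let $G=\mu_p^n\rtimes\mathrm{Alt}_n$, and let $r=1$ and $V_1=\mathbb{C}^n$. Then $s=n$. Since $\mathrm{Alt}_n$ has order prime to $p$, the ring $R$ consists of the $\mathrm{Alt}_n$-invariants in the corresponding ring $R'$ for $\mu_p^n$. Passing to hypercohomology, using the Thom isomorphism and dividing by the nilpotent elements, we obtain an equivariant ring homomorphism
$$R'\to H^*(\mu_p^n;\F)\to\F[z_1,\dots,z_n].$$
For one factor $\mu_p$, the weight $m$ part maps into cohomological degrees at most $2m$, and $a^iu^{m-i}$ maps to $z^i$. By the K\"unneth theorem, the image of the weight $m$ part of $R'$ thus consists of the polynomials of degree at most $m$ in each variable. The image of the weight $m$ part of $R$ consists of the $\mathrm{Alt}_n$-invariant ones.

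If $m\leq n-2$, every monomial which occurs has two equal exponents, so these invariants are symmetric. For $m=n-1$, they include the Vandermonde determinant. Hence $R$ needs a generator of weight $s-1$.

\section{Poincar\'e Series}\label{seriessection}

We now resolve the summands of \eqref{directsum} by hypercohomology groups. For a $G$-space $X$ and $j\geq 0$, put
$$B_jX=\bigvee_{1=E_0<E_1<\dots<E_j}X^{E_j},$$
where the wedge is over the chains of elementary abelian $p$-subgroups of $G$. A point of $B_jX$ other than the base point is a point $x\in X$ together with a chain in $G_x$, and $G$ acts on both. Put also $B_{-1}X=X/X_{\mathrm{sg}}$.

Omitting $E_i$, for $1\leq i\leq j$, defines a $G$-map $B_jX\to B_{j-1}X$. The alternating sums of these maps, together with the quotient map $B_0X=X\to B_{-1}X$, give a bounded complex
$$\mathscr{B}^G(X):\quad\dots\to h^G_*(B_1X)\to h^G_*(B_0X)\to h^G_*(B_{-1}X)\to 0.$$
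Its last term is $\Fr^G_*(X)$, by Lemma \ref{retract}.

\begin{proposition}\label{resolution}
The complex $\mathscr{B}^G(X)$ is exact for every finite group $G$ and every $G$-space $X$.
\end{proposition}

For $X=S^0$, this is Webb's exact sequence \cite{Webb} for group cohomology. The proof below uses the rank filtration of Duflot \cite{Duflot}, and passes from normalizers to centralizers by means of Steinberg modules, as in \cite{Oliver}.

\begin{proof}
{\em Step 1. The statement holds when $G$ is an elementary abelian $p$-group.}

Let $X_c\subseteq X$ consist of the base point and the points with isotropy of rank at least $c$. Then
$$X_c/X_{c+1}=\bigvee_{\operatorname{rank}H=c}X^H/(X^H)_{\mathrm{sg}},$$
where the singular set of $X^H$ is taken with respect to $G/H$. Write $G=H\times G'$. For a space $Y$ on which $H$ acts trivially, we have $h^G_*(Y)=H^{-*}(H;\F)\otimes h^{G'}_*(Y)$. So $h^G_*(X^H)\to h^G_*(X^H/(X^H)_{\mathrm{sg}})$ is onto, by Lemma \ref{retract} for $G'$. It follows that the sequences
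$$0\to h^G_*(X_{c+1})\to h^G_*(X_c)\to h^G_*(X_c/X_{c+1})\to 0$$
are exact. Apply this to the spaces $B_jX$, noting that $(B_jX)_c=B_j(X_c)$. We obtain short exact sequences of complexes
$$0\to\mathscr{B}^G(X_{c+1})\to\mathscr{B}^G(X_c)\to\mathscr{B}^G(X_c/X_{c+1})\to 0.$$

We may thus assume that all points of $X$ other than the base point have the same isotropy group $H$. If $H=1$, the complex consists of the identity map of $h^G_*(X)$. If $H\neq 1$, it is the tensor product of $h^G_*(X)$ with the augmented chain complex of the poset of non-trivial subgroups of $H$. This is exact, since the poset has a greatest element.

\medskip

{\em Step 2. If $V$ is faithful and $F=F(V)$, then $\mathscr{B}^G(X\wedge F_+)$ is exact for every $X$.}

Suppose a normal subgroup $K$ of a finite group $\Gamma$ acts freely on a $\Gamma$-space $Y$ away from the base point. Then there are natural isomorphisms
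$$h^\Gamma_*(Y)\cong H^{-*}(\Gamma/K;C(Y)^K)\cong h_*^{\Gamma/K}(Y/K).$$
Away from the base point, the isotropy groups of $Y$ map isomorphically onto those of $Y/K$, so $(B_jY)/K=B_j(Y/K)$. Therefore $\mathscr{B}^\Gamma(Y)\cong\mathscr{B}^{\Gamma/K}(Y/K)$. Since both $A$ and $G$ act freely on $\Omega$, we get
$$\mathscr{B}^G(X\wedge F_+)\cong\mathscr{B}^{G\times A}(X\wedge\Omega_+)\cong\mathscr{B}^A((X\wedge\Omega_+)/G),$$
and Step 1 applies.

\medskip

{\em Step 3.} Consider the double complex
$$h^G_*(B_j(X\wedge F^q_+)),\qquad j\geq -1,\quad q\geq 0,$$
whose second differential is the alternating sum of the projections. It has only finitely many non-zero rows $j$. By Step 2, its columns with $q\geq 1$ are exact. So the total complex has the same homology as the column $q=0$, which is $\mathscr{B}^G(X)$. We will show that the total complex is acyclic.

The row $j=-1$ is a subcomplex, and it is exact by Lemmas \ref{retract} and \ref{descent}. Filter the quotient by the rank of the top group $E_j$ of a chain. By Shapiro's lemma, the associated graded object is the direct sum, over the conjugacy classes of elementary abelian subgroups $E$, of the double complexes
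\begin{equation}\label{gradedpiece}
h_*^{N_G(E)}\big(\Delta_j(E)\otimes C(X^E\wedge(F^E)^q_+)\big).
\end{equation}
Here $\Delta_j(E)$ is spanned by the chains $1=E_0<\dots<E_j=E$, and its differential omits the groups $E_i$ with $0<i<j$.

If $E$ has rank at least $2$, then $\Delta(E)$ is a shift of the augmented chain complex of the Tits building of $GL(E)$. As a complex of $\F GL(E)$-modules, this is the direct sum of a contractible complex and the Steinberg module, which is projective (\cite{Solomon,Webb}). If $E$ has rank at most $1$, then $\Delta(E)$ is a single copy of $\F$, which is again projective over $\F GL(E)$. In all cases, we may therefore replace $\Delta(E)$ in \eqref{gradedpiece} by one projective module over the subgroup $N_G(E)/C_G(E)$ of $GL(E)$. By Shapiro's lemma again, the result is a retract of a sum of copies of the complex
\begin{equation}\label{centralizer}
h_*^{C_G(E)}(X^E\wedge(F^E)^q_+),\qquad q\geq 0.
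\end{equation}

Let $V=\bigoplus_\chi V_\chi$ be the decomposition according to the characters $\chi:E\to\mu_p$. Each $V_\chi$ is a representation of $C_G(E)$, and concatenation of frames defines a $C_G(E)$-map
$$\prod_\chi F(V_\chi)\to F^E.$$
Hence $F^E$ is a split $C_G(E)$-complex, and \eqref{centralizer} is exact by Lemma \ref{descent}.
\end{proof}

\begin{theorem}\label{generalformula}
For every finite group $G$, every $G$-space $X$ and every $i\in\Z$,
$$\dim_\F\wH^G_i(X)=\sum_{(\sigma)}(-1)^{\ell(\sigma)}\dim_\F H^{-i}(W(\sigma);C(X^\sigma)),$$
where $X^\sigma$ is the fixed point set of the top group of the elementary chain $\sigma$. The chains with $P_0=1$ contribute $\dim_\F\Fr^G_i(X)$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{resolution} to the $W(P)$-space $X^P$ for each summand of \eqref{directsum}, and take Euler characteristics in degree $i$. The $W(P)$-orbits of chains indexing $B_j(X^P)$ correspond to the $G$-conjugacy classes of elementary chains $\sigma$ with $\ell(\sigma)=j$ and $P_0$ conjugate to $P$. The stabilizer of such a chain is $W(\sigma)$. By Shapiro's lemma, its orbit contributes $h_i^{W(\sigma)}(X^\sigma)$.
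\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
The complex $C(S^{V^\sigma})$ is quasi-isomorphic to the trivial module $\F$ in degree $\dim V^\sigma$. So Theorem \ref{generalformula} gives \eqref{finiteformula} as an identity of Laurent series in $1/t$, and hence of rational functions.

The cofiber of $S^{m\gamma}\to S^{(m+1)\gamma}$ is $S^{m\gamma}\wedge\Sigma S(\gamma)_+$. It has a finite filtration with quotients $G_+\wedge_H\Sigma^eS^{m\gamma}$, where $e\geq 1$ and $\gamma^H\neq 0$. Each of these is an $(m+1)$-fold suspension. Therefore $S^{m\gamma}\to S^{\infty\gamma}$ induces an isomorphism on $\wH^G_i$, and also on $\Fr^G_i$, for $i<m$. Now expand \eqref{finiteformula} for $V=m\gamma$ in Laurent series at $t=0$, and let $m\to\infty$. The terms with $\gamma^\sigma\neq 0$ tend to $0$, and we obtain \eqref{infiniteformula}.
\end{proof}

We record a sum which will be needed below. Let $E$ be elementary abelian of rank $k$, and let $P_0\leq E$ have index $p^c$. The sum of $(-1)^j$ over the chains $P_0<\dots<P_j=E$ is the value of the M\"obius function, namely $(-1)^cp^{c(c-1)/2}$. Also, $\Pi_{E/P_0}(1/t)=(-t/(1-t))^c$. Hence the chains from $P_0$ to $E$ give
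\begin{equation}\label{mobius}
\sum(-1)^j\,\Pi_{E/P_0}(1/t)=p^{c(c-1)/2}\Big(\frac{t}{1-t}\Big)^c.
\end{equation}
Summing over $P_0$ and using the $q$-binomial theorem, we get
\begin{equation}\label{qbinomial}
\sum_{P_0<\dots<P_j=E}(-1)^j\,\Pi_{E/P_0}(1/t)=\prod_{i=0}^{k-1}\frac{1+(p^i-1)t}{1-t}.
\end{equation}

\Comment
If $\gamma$ is the reduced regular representation, only the chains ending in $G$ occur in \eqref{infiniteformula}. There are none unless $G$ is a $p$-group, in which case the sum is \eqref{qbinomial} for the Frattini quotient of $G$. This agrees with the calculation of the geometric fixed points in \cite{HK,Kriz}.

\section{Extraspecial Groups}\label{examplesection}

Let $p=2$ and $G=G_n$ with $n\geq 1$, and let $Z$ be the center of $G$. Squaring defines a non-degenerate split quadratic form $q$ on $G/Z\cong\F^{2n}$. By Quillen's theorem \cite{QuillenExtra}, the ring $H^*(G_n;\F)$ is obtained from $H^*(G/Z;\F)$ by dividing by a regular sequence of degrees $2^i+1$, $0\leq i<n$, and adjoining a polynomial generator of degree $2^n$. Thus $\Pi_{G_n}=\Pi_n$, which also holds for $n=0$. From the formula for $\Pi_n$, one reads off
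\begin{equation}\label{functional}
\Pi_n(1/t)=(-t)^{n+1}\Pi_n(t).
\end{equation}

\begin{proof}[Proof of Theorem \ref{extraspecial}]
Subtract \eqref{finiteformula} for $V=0$ from \eqref{finiteformula} for $V=m\gamma$. We find that for finite $m$, the Poincar\'e series of $\wH^G_*(S^{m\gamma})$ is
\begin{equation}\label{difference}
1-\sum_{(\sigma)}(-1)^{\ell(\sigma)}\,(1-t^{m\dim\gamma^\sigma})\,\Pi_{W(\sigma)}(1/t).
\end{equation}
The generator of $Z$ acts on $\gamma$ by $-1$, so only the chains whose top group $E$ does not contain $Z$ contribute.

Such a group $E$ maps isomorphically onto a subspace $U\subseteq G/Z$ on which $q$ vanishes, and every such subspace arises in this way. The lifts of a given $U$ differ by homomorphisms $U\to Z$. They are all conjugate, because the commutator form is non-degenerate. Let $k$ be the rank of $E$. The character of $\gamma$ vanishes outside $Z$, so $\dim\gamma^E=2^{n-k}$.

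Since $[G,E]\subseteq Z$, an element which normalizes $E$ centralizes it. Hence $N_G(E)$ is the preimage of $U^\perp$, which is isomorphic to $E\times G_{n-k}$. It follows that distinct chains ending in $E$ are not conjugate, and that for such a chain
$$W(\sigma)\cong E/P_0\times G_{n-k}.$$

A split form in $2n$ variables vanishes on $(2^n-1)(2^{n-1}+1)$ non-zero vectors. Counting complete flags in $U$, we see that the number of subspaces $U$ of dimension $k$ is $v_{n,k}$. By \eqref{qbinomial}, the expression \eqref{difference} therefore equals
$$1-\sum_{k=0}^nv_{n,k}\,(1-t^{2^{n-k}m})\,\phi_k(t)\,\Pi_{n-k}(1/t).$$
Together with \eqref{functional}, this proves (a) for finite $m$. The case $m=\infty$ follows by passing to the limit, as in the proof of Theorem \ref{formula}.

For (b), we keep only the chains with $P_0=1$, as in Theorem \ref{generalformula}, and use \eqref{mobius} in place of \eqref{qbinomial}. Since $\Fr^G_*(S^0)=0$, the same calculation shows that the Poincar\'e series of $\Fr^G_*(S^{\infty\gamma})$ is
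$$-\sum_{k=0}^nv_{n,k}\,2^{k(k-1)/2}\Big(\frac{t}{1-t}\Big)^k\,\Pi_{n-k}(1/t).$$
By \eqref{functional}, this is $t^{n+1}$ times the series in (b).

It remains to identify this summand, as in \cite{Kriz}. The space $S^{\infty\gamma}$ is non-equivariantly contractible. Its singular set is the unreduced suspension of the union of the contractible spaces $S(\infty\gamma)^E$, where $E\neq 1$ does not contain $Z$, and this union has the homology of the poset of these subgroups. So the quotient of $S^{\infty\gamma}$ by its singular set is a free based $G$-CW complex whose only reduced homology is $\mathscr{H}_n$, in degree $n+1$. Therefore
$$\Fr^G_i(S^{\infty\gamma})\cong H_{i-n-1}(G_n;\mathscr{H}_n),$$
which proves (b).
\end{proof}

\Comment
For $n=1$, the Poincar\'e series of $\wH^{G_n}_*(S^{\infty\gamma})$ is $1/(1-t)^2$. For $n=2$, we have $v_{2,1}=9$ and $v_{2,2}=6$, and the series is
$$\frac{1+3t+t^2+3t^3+t^4}{(1-t)^3(1+t^2)}=1+6t+15t^2+28t^3+46t^4+\cdots.$$
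(The count of subspaces displayed in Section 4 of \cite{Kriz} carries an additional factor $2^{k(k-1)/2}$, which should be omitted.)

\end{document}
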